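\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\Le}{\mathbb{L}^{e}_{h}}
\newcommand{\Ld}{L^{d}_{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\sode}{\textsc{sode}}

\begin{document}

\title[The exact discrete Lagrangian on a Lie groupoid]
{The exact discrete Lagrangian and the order of variational integrators
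on Lie groupoids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exact discrete Lagrangian, variational integrators, Lie groupoids,
Lie algebroids, variational error analysis}

\begin{abstract}
Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez attached an exact discrete
Lagrangian to every regular Lagrangian on the Lie algebroid of a Lie groupoid.
They showed that it generates the Hamiltonian flow, and that an approximation
of it of order $r$ yields an integrator of order $r$. We prove these results
directly, using one chart around an identity of the groupoid and one variation
formula. The only analytic tools are smooth dependence on initial conditions,
Taylor's formula, the contraction principle and the inverse function theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric integrator is a numerical method that retains some structure of the
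equation it approximates, such as a Poisson bracket or a conservation law (see
Hairer, Lubich, Wanner \cite{HLW}). Variational integrators achieve this by
discretizing the action: a discrete Lagrangian stands for the action over one
time step, and the method is given by the critical points of the resulting sum
(see Marsden, West \cite{MaWe}).

The discrete Lagrangian may live on a product $Q\times Q$ or, as in Moser,
Veselov \cite{MoVe}, on a Lie group. Weinstein \cite{We} recognized both as
cases of mechanics on a Lie groupoid $G$, a theory developed further in
\cite{MMM06}. Its continuous counterpart is mechanics on the Lie algebroid
$AG$, which includes the Euler--Lagrange, Euler--Poincar\'e and
Lagrange--Poincar\'e equations.

The accuracy of such a method is studied by comparison with the exact discrete
Lagrangian, that is, the action of a true solution as a function of its
endpoints. On $Q\times Q$ this approach is due to Marsden and West
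\cite{MaWe}. Patrick and Cuell \cite{PaCu} noticed that the singularity at zero
time step costs one order in that argument, and recovered it from a symmetry of
a blown-up variational principle (see \cite{FGG} for forced systems). For a
regular Lagrangian $L\colon AG\to\R$ and an arbitrary Lie groupoid, Marrero,
Mart\'{\i}n de Diego and Mart\'{\i}nez \cite[Theorems 4.3, 5.1 and 5.7]{MMM16}
obtained the following results.
\begin{enumerate}
\item For small $h>0$, the exponential map of the dynamics at time $h$ is a
diffeomorphism onto a neighborhood of a given identity of $G$. The exact
discrete Lagrangian $\Le$ is therefore defined there.
\item $\Le$ is regular, and its Hamiltonian evolution operator is the
Hamiltonian flow at time $h$.
\item If $\Ld=\Le+O(h^{r+1})$, the evolution operators of $\Ld$ and $\Le$ agree
up to $O(h^{r+1})$.
\end{enumerate}
Their proofs pass through the groupoid of the source fibration and return to
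$G$ by reduction. Result (1) rests on an existence theorem for boundary value
problems from Hartman \cite{Ha}; this part was reworked along the same route in
\cite{MMM21}. For (3), the continuous and discrete Lagrangians are extended to
$TG$ and $G\times G$, and the theorem of Patrick and Cuell is invoked.

Here we prove all three statements on $G$ itself, in Theorems \ref{convexity},
\ref{exact} and \ref{error}, with none of these intermediate results. Take
coordinates $(x,u)$ in which the identities are $u=0$. After $u$ is divided by
$h$, the exponential map becomes a smooth perturbation of the identity, which
gives (1). A single variation $c_0(s)^{-1}g\,c_1(s)$ computes both discrete
Legendre transformations, which gives (2). For (3), only derivatives in the
direction of $u$ lose a power of $h$. The left- and right-invariant vector
fields of a section have the same $u$-component along the identities, so the
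same leading error appears on both sides of the discrete Euler--Lagrange
equation.

The ingredients have precedents. Division by the time step is the blow-up of
\cite{PaCu}, and on a groupoid it is the usual chart of the tangent groupoid
(see Connes \cite{Co}). The first variation formula on a Lie algebroid, which
we rederive, is in Mart\'{\i}nez \cite{Ma} and is also the basis of (2) in
\cite{MMM16}. The cancellation of the two momentum errors is displayed on an
example in \cite[Section 2.3]{PaCu}. Recently Colombo, Eyrea Iraz\'u,
Mart\'{\i}n de Diego, S\'anchez and Zuccalli \cite{CEMSZ} used it to prove the
order theorem for time-dependent Lagrangians on the tangent bundle of a Lie
group, and this is the closest antecedent of Section \ref{sec-error}. Our
contribution is to trace the cancellation to the tangency property
\eqref{tangent}, valid in every Lie groupoid, and to obtain the whole theory
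without boundary value theorems, extensions or reduction.

Section \ref{sec-mech} recalls the continuous and discrete equations. Section
\ref{sec-convex} proves (1), and Section \ref{sec-exact} proves (2) and (3) and
gives two examples. Our conventions on groupoids are collected in Appendix
\ref{app}.

\section{Lagrangian mechanics on Lie algebroids and Lie groupoids}
\label{sec-mech}

Throughout, $G\rightrightarrows M$ is a Lie groupoid with source $\alpha$,
target $\beta$ and identity map $\varepsilon$. Its Lie algebroid is
$\tau\colon A=AG\to M$, with anchor $\rho$. We write $gb$ for the left
translate by $g$ of a vector $b\in A_{\beta(g)}$. All maps are smooth and
repeated indices are summed.

\subsection{The continuous equations}

Coordinates $(x^\mu)$ on $M$ and a local frame $\{e_i\}$ of $A$ give
coordinates $(x,y)$ on $A$ and $(x,p)$ on $A^*$. Put
$\rho(e_i)=\rho_i^\mu\,\partial/\partial x^\mu$ and
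$\lcf e_i,e_j\rcf=C_{ij}^ke_k$. A second order differential equation (\sode) is
a vector field $\Gamma$ on $A$ with $T\tau\circ\Gamma=\rho$.

A Lagrangian $L\colon A\to\R$ is regular (hyperregular) if its Legendre
transformation $\FL(x,y)=(x,\partial L/\partial y)$ is a local (global)
diffeomorphism. The Euler--Lagrange equations
\begin{equation}\label{EL}
\dot x^\mu=\rho^\mu_iy^i,\qquad
\dot p_j=\rho_j^\mu\pd{L}{x^\mu}+C_{ij}^ky^ip_k,\qquad p_j=\pd{L}{y^j},
\end{equation}
then define a \sode\ $\Gamma_L$ (see \cite{LMM,We}). Let $\Phi_t$ be its flow.

If $L$ is hyperregular, the Hamiltonian is $H(x,p)=p_iy^i-L(x,y)$, where
$(x,p)=\FL(x,y)$. Since $\partial H/\partial p=y$ and
$\partial H/\partial x=-\partial L/\partial x$, equations \eqref{EL} are
Hamilton's equations for the linear Poisson structure of $A^*$. Their flow
$\Phi_t^H$ thus satisfies
\begin{equation}\label{flows}
\Phi^H_t\circ\FL=\FL\circ\Phi_t .
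\end{equation}
If $L$ is only regular, the same holds near each point of $A$ for small $t$,
with $H$ defined by a local inverse of $\FL$.

\subsection{The discrete equations}

A discrete Lagrangian is a function $L_d$ on an open subset of $G$. Its
Legendre transformations $\F^-L_d(g)\in A^*_{\alpha(g)}$ and
$\F^+L_d(g)\in A^*_{\beta(g)}$ are defined by
\begin{equation}\label{dleg}
\pai{\F^-L_d(g)}{X}=(\rvec{X}L_d)(g),\qquad
\pai{\F^+L_d(g)}{X}=(\lvec{X}L_d)(g),
\end{equation}
for sections $X$ of $A$. We call $L_d$ regular if they are local
diffeomorphisms. The discrete Euler--Lagrange equation for a pair $(g,g')$ is
$\F^-L_d(g')=\F^+L_d(g)$. Accordingly, the Lagrangian and Hamiltonian evolution
operators are, locally,
\[
F_{L_d}=(\F^-L_d)^{-1}\circ\F^+L_d,\qquad
\tilde F_{L_d}=\F^+L_d\circ(\F^-L_d)^{-1}
\]
(see \cite{MMM06}).

Given $g\in G$ and sections $X,Y$, choose curves $c_0,c_1$ in $\alpha$-fibers,
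starting at $\varepsilon(\alpha(g))$ and $\varepsilon(\beta(g))$ with
velocities $b_0=X(\alpha(g))$ and $b_1=Y(\beta(g))$. By \eqref{invariant} and
the chain rule, the curve
\begin{equation}\label{twosided}
g_s=c_0(s)^{-1}\,g\,c_1(s)
\end{equation}
has initial velocity $\lvec{Y}(g)-\rvec{X}(g)$. We draw two consequences.
First,
\begin{equation}\label{dvar}
\frac{d}{ds}\Big|_{s=0}L_d(g_s)=\pai{\F^+L_d(g)}{b_1}-\pai{\F^-L_d(g)}{b_0}.
\end{equation}
Second, if $g$ is an identity, $X=Y$ and $c_0=c_1$, then every $g_s$ is an
identity. Hence
\begin{equation}\label{tangent}
\lvec{X}-\rvec{X}\ \text{ is tangent to }\varepsilon(M).
\end{equation}

\section{A convexity theorem for second order differential equations}
\label{sec-convex}

Let $\Gamma$ be any \sode\ on $A$, and let $\Phi_t$ be its flow. A
\emph{trajectory} of $\Gamma$ is a curve $\sigma$ in an $\alpha$-fiber of $G$
with $\dot\sigma(t)=\sigma(t)a(t)$, where $a$ is an integral curve of $\Gamma$.
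The pairs $(\sigma,a)$ are the integral curves of the vector field
\[
(g,a)\longmapsto(ga,\Gamma(a))\qquad\text{on}\qquad
\{(g,a)\in G\times A\mid\beta(g)=\tau(a)\}.
\]
This field is tangent to that manifold because
$T\beta(ga)=\rho(a)=T\tau(\Gamma(a))$. Under the identification
$(g,a)\mapsto ga$, it is the lifted \sode\ on $\ker T\alpha$ of \cite{MMM16}.

Let $t\mapsto\exp_t(a)$ be the trajectory starting at $\varepsilon(\tau(a))$
with velocity $a$. It is smooth in $(t,a)$ on a neighborhood of
$\{0\}\times A$, and
\begin{equation}\label{exp}
\alpha\circ\exp_t=\tau,\qquad \beta\circ\exp_t=\tau\circ\Phi_t,\qquad
\partial_t\exp_t(a)=\exp_t(a)\,\Phi_t(a).
\end{equation}

Fix $m\in M$. As $\varepsilon$ is a section of the submersion $\alpha$, there
are coordinates $(x,u)$ around $\varepsilon(m)$ in which
\[
\alpha(x,u)=x,\qquad\varepsilon(x)=(x,0).
\]
The vectors $e_i=\partial/\partial u^i$ along $u=0$ form a frame of $A$, and we
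use the associated coordinates $(x,y)$ and $(x,p)$. Let $V$ be a coordinate
ball around $m$ with $\varepsilon(\overline V)$ compact in the chart. For an
arbitrary $K>0$, set
\[
\U=\{(x,y)\mid x\in V,\ |y|<K\}.
\]
Every point of $A$ belongs to a set of this form.

\begin{theorem}\label{convexity}
There is $h_0>0$ such that, for $0<h<h_0$, the map $\exp_h$ is a diffeomorphism
from $\U$ onto an open set $U_h\subseteq G$ containing $\varepsilon(V)$. In
particular, for each $g\in U_h$ exactly one trajectory satisfies
\[
\sigma(0)=\varepsilon(\alpha(g)),\qquad\sigma(h)=g,\qquad\dot\sigma(0)\in\U,
\]
and it stays in the chart for $0\le t\le h$.
\end{theorem}

\begin{proof}
By compactness, $\exp_h$ is defined near $\overline\U$ and takes values in the
chart for all small $|h|$. Its $x$-component is $x$, by \eqref{exp}. Its
$u$-component vanishes at $h=0$, where its $h$-derivative is $y$. Taylor's
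formula gives
\begin{equation}\label{rescale}
\exp_h(x,y)=(x,\,hE_h(x,y)),\qquad E_0(x,y)=y,
\end{equation}
with $E$ smooth in $(h,x,y)$. Choose $h_0$ so that, on $\overline\U$ and for
$|h|<h_0$,
\[
\|\partial_yE_h-I\|\le\tfrac12,\qquad |E_h(x,0)|\le\tfrac14K .
\]
For fixed $x$, the map $y\mapsto y-E_h(x,y)$ is then $\frac12$-Lipschitz on the
ball $|y|\le K$. So $E_h(x,\cdot)$ is injective with invertible derivative, and
$\exp_h$ is an injective local diffeomorphism for $0<h<h_0$. The same
contraction sends the ball $|y|\le K/2$ into itself. At its fixed point
$E_h(x,y)=0$, that is, $\exp_h(x,y)=\varepsilon(x)$.
\end{proof}

The exact retraction maps are
\[
R_h^-=(\exp_h)^{-1}\colon U_h\to\U,\qquad R_h^+=\Phi_h\circ R_h^- .
\]

\section{The exact discrete Lagrangian and its error analysis}
\label{sec-exact}

\subsection{The exact discrete Lagrangian}

Let $L$ be regular and apply Section \ref{sec-convex} to $\Gamma_L$. For
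$0<h<h_0$, the exact discrete Lagrangian is
\[
\Le(g)=\int_0^hL\bigl(\Phi_t(R_h^-(g))\bigr)\,dt,\qquad g\in U_h .
\]

\begin{theorem}\label{exact}
The discrete Lagrangian $\Le$ is regular, and
$F_{\Le}(\exp_h(a))=\exp_h(\Phi_h(a))$ whenever $a,\Phi_h(a)\in\U$. If $L$ is
hyperregular, then
\[
\F^+\Le=\Phi_h^H\circ\F^-\Le ,
\]
so the Hamiltonian evolution operator of $\Le$ is the Hamiltonian flow at time
$h$.
\end{theorem}

The theorem will follow from a formula for the Legendre transformations.

\begin{proposition}\label{legendre}
On $U_h$ we have $\F^\pm\Le=\FL\circ R_h^\pm$.
\end{proposition}

\begin{proof}
Take $g\in U_h$ and $g_s$ as in \eqref{twosided}. Put $a_s=R_h^-(g_s)$ and
\[
\gamma(s,t)=c_0(s)\exp_t(a_s).
\]
The product is defined, since $\tau(a_s)=\alpha(g_s)=\beta(c_0(s))$, and it lies
in the $\alpha$-fiber of $g$. So we may write $\partial_t\gamma=\gamma a$ and
$\partial_s\gamma=\gamma b$, with $a(s,t),b(s,t)\in A_{\beta(\gamma(s,t))}$. By
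\eqref{exp}, $a(s,t)=\Phi_t(a_s)$. From $\gamma(s,0)=c_0(s)$ and
$\gamma(s,h)=g\,c_1(s)$ we get
\[
b(0,0)=b_0,\qquad b(0,h)=b_1 .
\]

Let $x=\beta\circ\gamma$ and, in a local frame, $a=y^ie_i$ and $b=b^je_j$. For
any function $f$ on $G$, equality of the mixed derivatives of $f\circ\gamma$
reads
\[
(\partial_sy^k)\,\lvec{e_k}f+y^ib^j\,\lvec{e_j}\lvec{e_i}f
=(\partial_tb^k)\,\lvec{e_k}f+y^ib^j\,\lvec{e_i}\lvec{e_j}f .
\]
Hence $\partial_sy^k=\partial_tb^k+C_{ij}^ky^ib^j$. Also
$\partial_sx^\mu=\rho^\mu_jb^j$. As $a(s,\cdot)$ solves \eqref{EL},
\[
\partial_s\bigl(L(a)\bigr)
=\Bigl(\rho_j^\mu\pd{L}{x^\mu}+C_{ij}^ky^ip_k\Bigr)b^j+p_k\,\partial_tb^k
=\partial_t\pai{\FL(a)}{b}.
\]
Both ends of this identity are independent of the frame. Integrating over
$[0,h]$ at $s=0$ gives
\[
\frac{d}{ds}\Big|_{s=0}\Le(g_s)
=\pai{\FL(R_h^+(g))}{b_1}-\pai{\FL(R_h^-(g))}{b_0}.
\]
Since $b_0$ and $b_1$ are arbitrary, comparison with \eqref{dvar} finishes the
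proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The maps $\FL$ and $R_h^\pm$ are local diffeomorphisms, so $\Le$ is regular. If
$a,\Phi_h(a)\in\U$, then
\[
\F^+\Le(\exp_h(a))=\FL(\Phi_h(a))=\F^-\Le(\exp_h(\Phi_h(a))),
\]
which is the discrete Euler--Lagrange equation. Finally, by \eqref{flows},
\[
\F^+\Le=\FL\circ\Phi_h\circ R_h^-=\Phi^H_h\circ\FL\circ R_h^-
=\Phi_h^H\circ\F^-\Le .\qedhere
\]
\end{proof}

\subsection{Error analysis}\label{sec-error}

A \emph{smooth family} is a map $f_h(a)$ that is jointly smooth in $(h,a)$, or
extends to such a map, near a given point $(0,a_0)$. As in \cite{PaCu,MMM16},
$f_h=\bar f_h+O(h^k)$ means that, in coordinates, $f_h=\bar f_h+h^kw_h$ for a
smooth family $w_h$. We need two facts from calculus.
\begin{itemize}
\item[(a)] If $f_h=\bar f_h+h^kw_h$ with $k\ge1$, and $S_h$ is a smooth family,
Taylor's formula gives
\[
S_h\circ f_h=S_h\circ\bar f_h+h^k\,DS_0(\bar f_0)\,w_0+O(h^{k+1}).
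\]
In particular, $O(h^k)$ is preserved by composition with a smooth family on the
left. It is clearly preserved by composition on the right.
\item[(b)] If $f_0$ is a local diffeomorphism at $a_0$, then for small $h$ the
maps $f_h$ are diffeomorphisms of a fixed neighborhood of $a_0$ onto their
images, and $f_h^{-1}$ is a smooth family near $f_0(a_0)$. This is the inverse
function theorem for $(h,a)\mapsto(h,f_h(a))$.
\end{itemize}

The sets $U_h$ shrink to the identities as $h\to0$, and $\Le$ is singular in
that limit. So orders are measured at fixed initial velocity, as in
\cite{MaWe,PaCu}. In \cite{MMM16} the domains are left implicit, and this
parametrization enters through conjugation by the exact retraction.

\begin{definition}\label{order}
Discrete Lagrangians $\Ld\colon U_h\to\R$ form a \emph{discretization of $L$ of
order $r\ge1$} if
\[
(\Ld-\Le)\circ\exp_h=h^{r+1}\zeta_h
\]
for a smooth family $\zeta_h$ near each point of $\U$.
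\end{definition}

This holds, in particular, if $\Ld-\Le$ is $h^{r+1}$ times a function of
$(h,g)$ that is smooth up to $h=0$. The restriction $r\geq1$ is the consistency
required of every discretization in \cite{PaCu}.

\begin{theorem}\label{error}
Let $L$ be regular, let $\Ld$ be a discretization of order $r$, and let
$a_0\in\U$. There is a neighborhood $\mathcal N$ of $a_0$ such that, for small
$h>0$, $\Ld$ is regular and $\F^-\Ld$ is injective on $\exp_h(\mathcal N)$. The
resulting evolution operators satisfy
\begin{align}
R_h^-\circ F_{\Ld}\circ\exp_h&=\Phi_h+O(h^{r+1})
&&\text{near }a_0,\label{e1}\\
F_{\Ld}\circ\exp_h&=F_{\Le}\circ\exp_h+O(h^{r+1})
&&\text{near }a_0,\label{e2}\\
\tilde F_{\Ld}&=\Phi_h^H+O(h^{r+1})
&&\text{near }\FL(a_0).\label{e3}
\end{align}
\end{theorem}

\begin{proof}
Put $D_h=\Ld-\Le$. By \eqref{rescale} and (b), the substitution $v=E_h(x,y)$
has a smooth family of inverses, and it is the identity at $h=0$. Therefore
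\[
D_h(x,hv)=h^{r+1}\bar\zeta_h(x,v)
\]
for a smooth family $\bar\zeta_h$ with $\bar\zeta_0=\zeta_0$. For a vector field
$Z=\xi^\mu\,\partial/\partial x^\mu+\eta^i\,\partial/\partial u^i$, the chain
rule gives
\begin{align*}
(ZD_h)(x,hv)
&=h^{r}\,\eta^i(x,hv)\pd{\bar\zeta_h}{v^i}
 +h^{r+1}\xi^\mu(x,hv)\pd{\bar\zeta_h}{x^\mu}\\
&=h^r\,\eta^i(x,0)\pd{\zeta_0}{y^i}(x,v)+O(h^{r+1}).
\end{align*}
Along $u=0$ we have $\lvec{e_j}=\partial/\partial u^j$, and by \eqref{tangent}
the field $\rvec{e_j}$ has the same $u$-component there. So, for both of these
fields, the right-hand side is $h^r\,\partial\zeta_0/\partial y^j+O(h^{r+1})$.
This remains true after setting $v=E_h(x,y)=y+O(h)$.

Now let $P_h^\pm=\F^\pm\Ld\circ\exp_h$. The base point of $\F^\pm L_d(g)$ does
not depend on $L_d$, and its fiber coordinates \eqref{dleg} are linear in
$L_d$. So Proposition \ref{legendre} and the computation above give, in the
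coordinates $(x,p)$,
\begin{equation}\label{key}
\begin{aligned}
P_h^-&=\FL+h^rw+O(h^{r+1}),\\
P_h^+&=\FL\circ\Phi_h+h^rw+O(h^{r+1}),
\end{aligned}
\end{equation}
with the same function $w=(0,\partial\zeta_0/\partial y)$ in both lines. In
particular, $P_h^\pm$ are smooth families with $P_0^\pm=\FL$. By (b) they are
diffeomorphisms on some neighborhood $\mathcal N$ of $a_0$, which proves the
first assertion.

Since $w\circ\Phi_h=w+O(h)$, equations \eqref{key} imply
\[
P_h^+=P_h^-\circ\Phi_h+O(h^{r+1}).
\]
Composing on the left with $(P_h^-)^{-1}$ gives \eqref{e1}. Composing further
with $\exp_h$ and using Theorem \ref{exact} gives \eqref{e2}.

Finally, apply (a) to the first line of \eqref{key}, with $S_h=\Phi_h^H$, so
that $DS_0=I$. By \eqref{flows},
\[
\Phi_h^H\circ P_h^-=\FL\circ\Phi_h+h^rw+O(h^{r+1})=P_h^++O(h^{r+1}).
\]
Composing on the right with $(P_h^-)^{-1}$ gives \eqref{e3}.
\end{proof}

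\begin{remark}
Regularity of $\Ld$ is a hypothesis in \cite[Theorem 5.7]{MMM16}. Here it
follows from that of $L$, as it does on tangent bundles in \cite{PaCu}.
\end{remark}

\begin{remark}
For small $h$, the proofs only multiply and invert elements close to the
identities. They therefore apply to local Lie groupoids. Every Lie algebroid is
the Lie algebroid of a local Lie groupoid \cite{CrFe}, so the results also
cover non-integrable Lie algebroids.
\end{remark}

\subsection{Example: Lagrangians on a tangent bundle}

For $G=Q\times Q$ take $x=q_0$ and $u=q_1-q_0$ in a chart of $Q$. Then
\[
\lvec{e_j}=\pd{}{u^j},\qquad \rvec{e_j}=\pd{}{u^j}-\pd{}{x^j},
\]
which is \eqref{tangent}. The errors in the two momenta are
$h^r\,\partial\bar\zeta_h/\partial v$ and
$h^r\,\partial\bar\zeta_h/\partial v-h^{r+1}\,\partial\bar\zeta_h/\partial x$.
Each is in general only $O(h^r)$, as observed in \cite{PaCu}, but their
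difference is $O(h^{r+1})$.

\subsection{Example: Lagrangians on a Lie algebra}

If $G$ is a Lie group there is no variable $x$, and we may take $u=\log g$.
Consider the discrete Lagrangian $\Ld(g)=hL(h^{-1}\log g)$ (see
\cite[Section 5.4]{MMM16}). Along a trajectory starting at the identity,
$\dot u=y+\frac12[u,y]+O(|u|^2)$. Hence $\ddot u(0)=\dot y(0)$ and
$E_h(y)=\Phi_{h/2}(y)+O(h^2)$. The midpoint rule now gives
\[
\Ld\circ\exp_h=hL\circ\Phi_{h/2}+O(h^3)=\Le\circ\exp_h+O(h^3).
\]
By Theorem \ref{error}, the associated discrete Euler--Poincar\'e equations are
a second order method.

\section{Conclusions and future work}

The existence of the exact discrete Lagrangian comes from the rescaling
\eqref{rescale}, and its Legendre transformations come from the variation
\eqref{twosided}. The order theorem combines the two. In particular, the case
of $Q\times Q$ is a consequence of the general argument and is not needed as an
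input. We have worked with smooth data and without constraints. It would be
interesting to know whether a similar rescaling shortens the analysis of
constrained and nonholonomic systems.

\appendix
\section{Conventions on Lie groupoids}\label{app}

We follow \cite{MMM06}; see \cite{Mac} for the general theory. The product $gk$
is defined when $\beta(g)=\alpha(k)$, and it satisfies $\alpha(gk)=\alpha(g)$
and $\beta(gk)=\beta(k)$. The fiber of the Lie algebroid at $x\in M$ is
$A_x=\ker T_{\varepsilon(x)}\alpha$, and the anchor is $\rho=T\beta|_A$.

The left translation $k\mapsto gk$ is a diffeomorphism from
$\alpha^{-1}(\beta(g))$ onto $\alpha^{-1}(\alpha(g))$ that preserves $\beta$.
Its derivative at $\varepsilon(\beta(g))$ is an isomorphism $b\mapsto gb$ from
$A_{\beta(g)}$ onto $\ker T_g\alpha$, and $T\beta(gb)=\rho(b)$.

A section $X$ of $A$ determines a left-invariant and a right-invariant vector
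field on $G$ by
\begin{equation}\label{invariant}
\lvec{X}(g)=gX(\beta(g)),\qquad
\rvec{X}(g)=-\frac{d}{ds}\Big|_{s=0}c(s)^{-1}g,
\end{equation}
where $c$ is a curve in an $\alpha$-fiber with $c(0)=\varepsilon(\alpha(g))$ and
$\dot c(0)=X(\alpha(g))$. The bracket of sections is defined by
$\lvec{\lcf X,Y\rcf}=[\lvec{X},\lvec{Y}]$.

\end{document}
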